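\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,float}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Lbar}{\overline{L}}

\begin{document}
\title{The asymptotic value of semidefinite lower bounds\\ for covering codes}
\author{Claude}
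\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $K_q(n,r)$ for the least number of Hamming balls of radius~$r$ needed to cover all $q$-ary words of length~$n$. Many of the best known lower bounds on this number come from a semidefinite program of Gijswijt and Polak, which uses the first levels of Lasserre's hierarchy for 0-1 programs.

In this paper, we determine the asymptotic value of that program and of the higher levels. Every fixed level is $1+o(1)$ times the sphere covering bound as soon as the latter tends to infinity, uniformly in~$q$, $n$ and~$r\geq1$. For a fixed alphabet and a radius proportional to~$n$, this persists up to a level that is exponential in~$n$. The result allows the size of the code to be imposed as a constraint. If further valid inequalities such as Van Wee's are added, the hierarchy is asymptotically equal to the counting bound that these inequalities give by themselves. The proof also applies to domination in all regular graphs and to coverings of the sphere.
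\end{abstract}

\section{Introduction}
Fix integers $q\geq2$ and $n\geq 1$, put $[q]=\{0,\ldots,q-1\}$, and equip $[q]^n$ with the Hamming distance~$d$. The \emph{ball} $B_r(\uu)$ and the \emph{sphere} $S_r(\uu)$ consist of the words at distance at most~$r$, respectively exactly~$r$, from~$\uu$. Their sizes do not depend on~$\uu$ and are written $|B_r|$ and $|S_r|$. A set $C\subseteq[q]^n$ that meets every ball of radius~$r$ is a \emph{covering code} of radius~$r$, and
\[
K_q(n,r):=\min\{|C| \mid C\subseteq [q]^n \text{ is a covering code of radius } r\}.
\]
The case $K_3(n,1)$ is the football pool problem. Counting and the greedy algorithm give
\begin{equation}\label{eq:classical}
\frac{q^n}{|B_r|}\leq K_q(n,r)\leq (1+\ln|B_r|)\frac{q^n}{|B_r|},
\end{equation}
see~\cite{CHLL}. The left-hand side is the \emph{sphere covering bound}. We ask how much of the gap in~\eqref{eq:classical} can be closed by semidefinite programming.

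\paragraph{Bounds from linear inequalities}
Many classical improvements of the sphere covering bound start from a system
\begin{equation}\label{eq:ineq}
g_{\lambda,\uu}(C):=\sum_{i=0}^n\lambda_i\,|C\cap S_i(\uu)|-1\geq0\quad\text{for all }\uu\in[q]^n,
\end{equation}
with $\lambda_0,\ldots,\lambda_n\geq 0$, that holds for all covering codes of radius~$r$; see~\cite[Chapter~6]{CHLL}. Replacing $\lambda_i$ by $\min\{\lambda_i,1\}$ preserves this property and only strengthens the system. We therefore call $\lambda$ \emph{valid} if it lies in $[0,1]^{n+1}$ and has this property. The \emph{sphere covering inequalities} have $\lambda_i=1$ for $i\leq r$ and $\lambda_i=0$ otherwise. For $q=2$, Van Wee~\cite{VanWee} showed that
\begin{equation}\label{eq:vanwee}
\lambda_0=\cdots=\lambda_{r-1}=1,\qquad \lambda_r=\lambda_{r+1}=\left\lceil \tfrac{n+1}{r+1}\right\rceil^{-1},\qquad \lambda_i=0\ \text{ for } i>r+1
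\end{equation}
is valid as well. Given a finite nonempty family $\cI$ of valid vectors, we set
\begin{equation}\label{eq:WLambda}
W:=\min_{\lambda\in\cI}\sum_{i=0}^n\lambda_i|S_i|\qquad\text{and}\qquad \Lambda:=\frac{q^n}{W}.
\end{equation}
Both numbers are at least~$1$. Summing~\eqref{eq:ineq} over~$\uu$ gives the \emph{counting bound} $K_q(n,r)\geq\Lambda$. For the sphere covering inequalities, $W=|B_r|$ and $\Lambda$ is the sphere covering bound.

\paragraph{Bounds from semidefinite programming}
Gijswijt~\cite{Gijswijt} combined~\eqref{eq:ineq} with semidefinite constraints on triples of codewords. Gijswijt and Polak~\cite{GP} strengthened this bound with a localizing matrix from Lasserre's hierarchy~\cite{Lasserre} and a cubic objective function, and obtained many new records for $q\leq5$. Marosi~\cite{Marosi} extended the computations to $q\leq 21$. The higher levels of the hierarchy are set aside in~\cite{GP} because of their computational cost. Experience with packing suggests that they could be much stronger: for error-correcting codes, already the linear programming bound beats the volume bound by an exponential factor~\cite{MRRW}.

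We show that for covering the asymptotic gain is zero. With $D=\min\{\Lambda,W\}$, level~$t$ of the hierarchy lies between
\[
\Lambda\qquad\text{and}\qquad \bigl(1+16\,t\,D^{-1/30}\bigr)\Lambda
\]
whenever $16t\leq D^{1/30}$. This holds for all $q$, $n$, $r$ and~$\cI$, also when $|C|\leq K$ is included among the constraints. For example, from the sphere covering inequalities the hierarchy needs level $2^{\Omega(n)}$ to come within $5\%$ of $K_2(n,\lfloor 2n/5\rfloor)$.

The closest earlier result is due to Riener, Rolfes and Vallentin~\cite{RRV}. They defined a covering hierarchy on compact metric spaces, and proved that on homogeneous spaces its first step (level $t=0$ in our numbering) equals the volume bound. For suitably chosen set cover instances, logarithmic integrality gaps at linear levels are known for the Lov\'asz--Schrijver semidefinite hierarchy~\cite{AAT} and for the Sherali--Adams hierarchy~\cite{CFG}. These results concern the linear objective function, and Chlamt\'a\v{c}, Friggstad and Georgiou~\cite{CFG} showed that they fail once the objective is imposed as a constraint. Lower bounds for Lasserre's hierarchy on a single symmetric covering constraint were obtained in~\cite{KLM} by a reduction to univariate polynomials. We have to satisfy all the overlapping constraints~\eqref{eq:ineq} and the size constraint simultaneously.

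Our feasible solutions are random codes that need not be covering codes. Most of their words are chosen essentially independently, and a small proportion arrives in large clusters. A polynomial of low degree cannot be large on the codes that miss a given ball without being large, on average, on the codes obtained by adding a single word or a cluster inside that ball. The surplus of codewords in the second event outweighs the deficit in the first. The cluster sizes are adapted from \v{S}palek's dual polynomial for the OR function~\cite{Spalek}, and the distribution is a polymer model in the sense of statistical mechanics~\cite[Chapter~5]{FV}.

\paragraph{Outline of the paper}
Section~\ref{sec:hierarchy} defines the hierarchy and states the main result, Theorem~\ref{thm:main}. Section~\ref{sec:clusters} constructs the random sets on an arbitrary finite ground set. Section~\ref{sec:hamming} adapts the construction to the Hamming space and completes the proof. Section~\ref{sec:consequences} collects the consequences for codes, graphs and spheres.

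\section{The SDP hierarchy for covering codes}\label{sec:hierarchy}
For a finite set $\Omega$, let $\cP_t$ be the space of functions on subsets of~$\Omega$ of the form
\[
p(C)=\sum_{I\subseteq C,\ |I|\leq t}p_I\qquad(p_I\in\R).
\]
These are the polynomials of degree at most~$t$ in the variables $x_v$, where $x_v=1$ if $v\in C$ and $x_v=0$ otherwise.

Consider a 0-1 program with linear constraints $g=\sum_v a_vx_v-b\geq0$. A solution of \emph{level~$t$} of Lasserre's hierarchy is a real vector $y$, indexed by the subsets of~$\Omega$ of size at most $2t+2$, such that $y_\emptyset=1$ and, for every constraint,
\begin{equation}\label{eq:lasserre}
\bigl(y_{I\cup J}\bigr)_{|I|,|J|\leq t+1}\succeq0,\qquad
\Bigl(\sum_v a_v\,y_{I\cup J\cup\{v\}}-b\,y_{I\cup J}\Bigr)_{|I|,|J|\leq t}\succeq0.
\end{equation}
The \emph{ordinary bound} of level~$t$ is the minimum of $\sum_v y_{\{v\}}$. The \emph{lifted bound} is the least~$K$ for which a solution exists after the constraint $K-\sum_vx_v\geq0$ has been added. The lifted bound is at least the ordinary one, and both are exact at level~$|\Omega|$; see~\cite{Laurent}.

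Now take $\Omega=[q]^n$ with the constraints~\eqref{eq:ineq} for $\lambda\in\cI$. We call a random subset $C\subseteq[q]^n$ \emph{$t$-feasible} if
\begin{equation}\label{eq:feasible}
\Ex\bigl[g_{\lambda,\uu}(C)\,p(C)^2\bigr]\geq0\quad\text{for all }\lambda\in\cI,\ \uu\in[q]^n,\ p\in\cP_t.
\end{equation}
Let $\Lbar_t$ be the infimum of $\Ex|C|$ over all $t$-feasible~$C$. Let $L_t$ be the least $K$ for which some $t$-feasible~$C$ satisfies $|C|\leq K$ with probability one. These two numbers dominate the relaxations of interest.

\begin{proposition}[Comparison of bounds]\label{prop:comparison}
The following hold:
\begin{enumerate}[\upshape(i)]
\item the ordinary bound of level $t$ lies between $\Lambda$ and $\Lbar_t$,
\item the lifted bound of level $t$ lies between $\Lambda$ and $L_t$,
\item the bound on $K_q(n,r)$ from~\cite[Theorem~2.5]{GP}, with the constraints for all $\lambda\in\cI$, is at most~$L_2$.
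\end{enumerate}
\end{proposition}
\begin{proof}
Summing the $(\emptyset,\emptyset)$-entries of the second matrix in~\eqref{eq:lasserre} over~$\uu$ gives the lower bounds. If $C$ is $t$-feasible, put $y_I=\Pr[I\subseteq C]$. The quadratic forms of the two matrices in~\eqref{eq:lasserre} are then $\Ex[p^2]$ and $\Ex[gp^2]$. They are nonnegative by~\eqref{eq:feasible}, and also for $g=K-|C|$ if $|C|\leq K$ with probability one. This proves (i) and (ii).

For (iii), let $C$ be $2$-feasible with $|C|\leq L_2$, and take the expectations of the matrices $M,M',M'',N$ that are associated with a code in~\cite[Section~2]{GP}. The conditions in Propositions~2.1, 2.2 and~2.4(ii),(iii) of that paper are convex and hold for every subset of~$[q]^n$. The remaining conditions are averages of~\eqref{eq:feasible} over the isometry group. Proposition~2.4(i) corresponds to $p\in\cP_1$, and the matrix cut inequalities in Proposition~2.4(iv) correspond to
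\[
p\in\{x_\zero x_\uu,\ x_\zero(1-x_\uu),\ (1-x_\zero)x_\uu,\ (1-x_\zero)(1-x_\uu)\}.
\]
So the expected matrices are feasible. The bound is the cube root of the minimum of the objective function, whose value here is $\Ex|C|^3\leq L_2^3$.
\end{proof}

Our main result shows that all these bounds are close to the counting bound.

\begin{theorem}[Value of the hierarchy]\label{thm:main}
Let $q$, $n$, $r$ and $\cI$ be arbitrary, and let $W$ and $\Lambda$ be as in~\eqref{eq:WLambda}.
\begin{enumerate}[\upshape(i)]
\item If $D=\min\{\Lambda,W\}$ and $1\leq t\leq D^{1/30}/16$, then $L_t\leq\bigl(1+16\,t\,D^{-1/30}\bigr)\Lambda$.
\item If $1\leq t\leq W^{1/30}/16$, then $\Lbar_t\leq\bigl(1+16\,t\,W^{-1/30}\bigr)\Lambda$.
\end{enumerate}
\end{theorem}

\begin{remark}[Scope]
The theorem evaluates the relaxations and gives no new bound on $K_q(n,r)$ itself. Its constants make it an asymptotic statement, so higher levels may still improve tables of small codes. It does not address relaxations with products of constraints, with additional variables, or with constraints that hold only for optimal codes. The exponent $1/30$ has not been optimized; for fixed~$q$ we obtain $1/5$, up to a factor~$n$, in Proposition~\ref{prop:fixedq}.
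\end{remark}

\section{Random sets built from clusters}\label{sec:clusters}
Throughout this section, $t\geq1$ is an integer and $0<\eps\leq1/16$. We put
\begin{equation}\label{eq:T}
Q:=\bigl\lceil 2\eps^{-1}\ln(t/\eps)\bigr\rceil\qquad\text{and}\qquad T:=(t+1)Q.
\end{equation}

\subsection{An extrapolation inequality}
The value of a polynomial at~$0$ is controlled by its value at~$1$ together with a very small weight on larger integers. This weight will be the rate at which clusters occur.

\begin{lemma}\label{lem:extrapolation}
For every integer $s\geq 8t^2/\eps$ there are $w_{s,2},\ldots,w_{s,s}\geq0$ with $\sum_j w_{s,j}\leq 64t^4/(\eps s^2)$ such that every real univariate polynomial $f$ of degree at most~$t$ satisfies
\[
f(1)^2+\sum_{j=2}^s w_{s,j}f(j)^2\geq(1-\eps)^2f(0)^2.
\]
\end{lemma}
\begin{proof}
Let $b=\lfloor (s-1)/t^2\rfloor$, so that $b\geq s/(2t^2)\geq4/\eps$. The nodes $j_i=1+bi^2$, $i=0,\ldots,t$, lie in $\{1,\ldots,s\}$. Lagrange interpolation gives $f(0)=\sum_{i=0}^t\ell_if(j_i)$, where
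\[
\ell_0=\prod_{k=1}^t\Bigl(1+\frac1{bk^2}\Bigr)\leq e^{2/b}\leq e^{\eps/2}
\]
and, for $i\geq1$,
\[
|\ell_i|=\frac1{bi^2}\prod_{\substack{1\leq k\leq t\\ k\neq i}}\frac{1+bk^2}{b\,|k^2-i^2|}
\leq\frac{\ell_0}{bi^2}\prod_{\substack{1\leq k\leq t\\ k\neq i}}\frac{k^2}{|k^2-i^2|}
=\frac{\ell_0}{bi^2}\cdot\frac{2\,(t!)^2}{(t-i)!\,(t+i)!}\leq\frac{2\ell_0}{bi^2}.
\]
Put $a_i=|\ell_i|/\ell_0$ and $a=\sum_{i\geq1}a_i\leq4/b\leq 8t^2/s$. The inequality $(1-\eps)(x+y)^2\leq x^2+y^2/\eps$ and Cauchy--Schwarz give
\[
(1-\eps)\frac{f(0)^2}{\ell_0^2}\leq f(1)^2+\frac a\eps\sum_{i=1}^ta_if(j_i)^2.
\]
Since $\ell_0^{-2}\geq1-\eps$, we may take $w_{s,j_i}=aa_i/\eps$ for $i\geq 1$ and all other weights zero. Their sum is $a^2/\eps$.
\end{proof}

\subsection{The cluster model}
Let $\Omega$ be a set of size~$N$, and let $\rho>0$ and $h\geq1$ be real numbers. Let $\cH$ be a family of nonempty subsets of~$\Omega$, called \emph{parts}, each of size at most~$h$. We use the following conditions:
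\begin{enumerate}[(a)]
\item $\sum_{H\in\cH:\,v\in H}|H|^{-2}\leq \eps^2/(64t^4)$ for every $v\in\Omega$,
\item $\rho h\leq\eps$,
\item $Th\leq\eps\rho N$.
\end{enumerate}
We always assume (a) and (b). By (a), every part has size at least $8t^2/\eps$, so Lemma~\ref{lem:extrapolation} applies to it. Give each nonempty set $\gamma\subseteq\Omega$ the weight
\begin{equation}\label{eq:weights}
\nu(\gamma):=\rho\quad\text{if }|\gamma|=1,\qquad
\nu(\gamma):=\sum_{H\in\cH:\,\gamma\subseteq H}\frac{\rho\,|H|\,w_{|H|,j}}{j\binom{|H|}{j}}\quad\text{if }|\gamma|=j\geq2.
\end{equation}
The sets of positive weight are the \emph{clusters}. They have size at most~$h$, and
\begin{equation}\label{eq:mass}
\sum_\gamma|\gamma|\,\nu(\gamma)=\rho N+\rho\sum_{v\in\Omega}\sum_{H\ni v}\sum_{j\geq 2}w_{|H|,j}\leq(1+\eps)\rho N
\end{equation}
by Lemma~\ref{lem:extrapolation} and (a).

For a collection $\Gamma$ of pairwise disjoint clusters, let $C(\Gamma)$ be its union and let $\nu(\Gamma)=\prod_{\gamma\in\Gamma}\nu(\gamma)$. We treat two models at once.
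\begin{itemize}
\item In the \emph{capped model} we assume (c). A \emph{configuration} is such a collection with $|C(\Gamma)|\leq(1+5\eps)\rho N$. It is \emph{full} if $|C(\Gamma)|>(1+4\eps)\rho N$.
\item In the \emph{free model} every such collection is a configuration, and none is full.
\end{itemize}
In both models, removing clusters from a configuration gives a configuration. So does adding at most~$T$ clusters to a configuration that is not full, provided all clusters remain disjoint.

Our random set is $C=C(\Gamma)$, where the configuration $\Gamma$ is drawn with probability proportional to~$\nu(\Gamma)$. Fix $p\in\cP_t$. For a set $\cB$ of configurations write
\[
Z(\cB):=\sum_{\Gamma\in\cB}\nu(\Gamma)\,p(C(\Gamma))^2,
\]
and let $Z$ be this sum over all configurations. The next lemma gives a criterion for $p^2$ to carry little weight on~$\cB$.

\begin{lemma}\label{lem:rare}
Suppose that to each $\Gamma\in\cB$ we attach random pairwise disjoint sets $U_0,\ldots,U_t\subseteq\Omega$ and, for each nonempty $J\subseteq\{0,\ldots,t\}$, a configuration $\Gamma_J$ with $C(\Gamma_J)=C(\Gamma)\,\triangle\,\bigcup_{j\in J}U_j$. Suppose also that
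\begin{equation}\label{eq:transport}
\sum_{\Gamma\in\cB}\nu(\Gamma)\Pr[\Gamma_J=\Gamma']\leq(1-\eps)^{|J|Q}\,\nu(\Gamma')
\end{equation}
for all such $J$ and all configurations $\Gamma'$. Then $Z(\cB)\leq\eps Z$.
\end{lemma}
\begin{proof}
A set of at most $t$ points misses one of the $U_j$. Applying this to each monomial of~$p$ gives
\[
p(C(\Gamma))=-\sum_{J\neq\emptyset}(-1)^{|J|}\,p(C(\Gamma_J)).
\]
Take $L^2$-norms with respect to the weights $\nu(\Gamma)$ on~$\cB$ and the random choices. By~\eqref{eq:transport}, the term indexed by~$J$ has norm at most $\theta^{|J|}\sqrt Z$, where $\theta=(1-\eps)^{Q/2}\leq\eps/t$. Hence
\[
\sqrt{Z(\cB)}\leq\bigl((1+\theta)^{t+1}-1\bigr)\sqrt Z\leq(e^{2\eps}-1)\sqrt Z\leq4\eps\sqrt Z.
\]
The claim follows since $16\eps^2\leq\eps$.
\end{proof}

In both applications of the lemma we make $T$ successive random draws and divide them into $t+1$ consecutive groups of~$Q$ draws. The set $U_j$ is the union of the clusters drawn in group~$j$.

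\begin{proposition}[Full configurations]\label{prop:full}
The set $\cB$ of full configurations satisfies $Z(\cB)\leq\eps Z$.
\end{proposition}
\begin{proof}
Only the capped model needs an argument. From a full $\Gamma$ draw $T$ clusters without replacement, each with probability proportional to its size. Let $\Gamma_J$ arise by removing the $k=|J|Q$ clusters in the groups indexed by~$J$.

By (c), the clusters not yet drawn always have total size at least $(1+3\eps)\rho N$. So, whatever was drawn before, a given cluster $\gamma$ is drawn next with probability at most $|\gamma|/((1+3\eps)\rho N)$. The configuration $\Gamma_J=\Gamma'$ and the sequence $\gamma_1,\ldots,\gamma_k$ of removed clusters determine~$\Gamma$, and $\nu(\Gamma)=\nu(\Gamma')\prod_i\nu(\gamma_i)$. Summing over all sequences and using~\eqref{eq:mass}, the left-hand side of~\eqref{eq:transport} is at most
\[
\nu(\Gamma')\Bigl(\frac{\sum_\gamma|\gamma|\nu(\gamma)}{(1+3\eps)\rho N}\Bigr)^k\leq\nu(\Gamma')\Bigl(\frac{1+\eps}{1+3\eps}\Bigr)^k\leq(1-\eps)^k\nu(\Gamma').
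\]
Now apply Lemma~\ref{lem:rare}.
\end{proof}

For $\Sigma\subseteq\Omega$ define $Y(\Sigma):=\sum_\Gamma\nu(\Gamma)\,|C(\Gamma)\cap\Sigma|\,p(C(\Gamma))^2$. We bound this sum from below for two kinds of sets. The first bound is the reason for introducing clusters.

\begin{proposition}[Unions of parts]\label{prop:parts}
If $\Sigma$ is a disjoint union of parts, then $Y(\Sigma)\geq(1-4\eps)\rho|\Sigma|Z$.
\end{proposition}
\begin{proof}
Fix a partition of $\Sigma$ into parts. Let $\Gamma$ be a configuration that is not full, write $C=C(\Gamma)$, and let $H$ be a part in the partition with $H\cap C=\emptyset$. Let $f(j)$ be the average of $p(C\cup\gamma)$ over the $j$-subsets $\gamma$ of~$H$. Such a subset contains a given $i$-subset of~$H$ with probability $\binom ji/\binom{|H|}i$. Therefore $f$ is a polynomial of degree at most~$t$, with $f(0)=p(C)$. By~\eqref{eq:weights}, Jensen's inequality and Lemma~\ref{lem:extrapolation},
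\begin{equation}\label{eq:insert}
\sum_{\emptyset\neq\gamma\subseteq H}|\gamma|\,\nu(\gamma)\,p(C\cup\gamma)^2
\geq\rho|H|\Bigl(f(1)^2+\sum_{j\geq2}w_{|H|,j}f(j)^2\Bigr)\geq(1-\eps)^2\rho|H|\,p(C)^2.
\end{equation}

Multiply~\eqref{eq:insert} by $\nu(\Gamma)$ and sum over all such pairs $(\Gamma,H)$. For a cluster $\gamma\subseteq H$, the collection $\Gamma'=\Gamma\cup\{\gamma\}$ is a configuration of weight $\nu(\Gamma)\nu(\gamma)$, and $(\Gamma',\gamma)$ determines $(\Gamma,H)$. The clusters of $\Gamma'$ inside~$\Sigma$ have total size at most $|C(\Gamma')\cap\Sigma|$. So the left-hand sides add up to at most~$Y(\Sigma)$.

On the right, the parts in the partition that miss~$C$ have total size at least $|\Sigma|-h|C\cap\Sigma|$. With Proposition~\ref{prop:full} we obtain
\[
Y(\Sigma)\geq(1-\eps)^2\rho\,\bigl((1-\eps)|\Sigma|Z-hY(\Sigma)\bigr).
\]
By (b), this gives $(1+\eps)Y(\Sigma)\geq(1-\eps)^3\rho|\Sigma|Z$. Finally, $(1-\eps)^3/(1+\eps)\geq1-4\eps$.
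\end{proof}

\begin{proposition}[Large sets]\label{prop:large}
If $\eps\rho|\Sigma|\geq T$, then $Y(\Sigma)\geq(1-4\eps)\rho|\Sigma|Z$.
\end{proposition}
\begin{proof}
Let $\cB$ consist of the configurations that are not full and satisfy $|C(\Gamma)\cap\Sigma|\leq(1-2\eps)\rho|\Sigma|-T$. For $\Gamma\in\cB$, draw $T$ points of $\Sigma\setminus C(\Gamma)$ uniformly without replacement. Let $\Gamma_J$ arise by adding, as clusters of size one, the $k=|J|Q$ points in the groups indexed by~$J$.

Together, $C(\Gamma)$ and the drawn points occupy at most $(1-2\eps)\rho|\Sigma|$ points of~$\Sigma$. Since $\rho\leq\eps$ by (b), each draw has at least $(1-\eps)|\Sigma|$ equally likely outcomes. Given $\Gamma_J=\Gamma'$, there are at most $((1-2\eps)\rho|\Sigma|)^k$ possible sequences of added points. Each of them determines~$\Gamma$, and $\nu(\Gamma)=\rho^{-k}\nu(\Gamma')$. So the left-hand side of~\eqref{eq:transport} is at most
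\[
\Bigl(\frac{1-2\eps}{1-\eps}\Bigr)^k\nu(\Gamma')\leq(1-\eps)^k\nu(\Gamma').
\]

The last display in the proof of Lemma~\ref{lem:rare} now bounds $Z(\cB)$ by $(e^{2\eps}-1)^2Z$, and it gives the same bound for the full configurations. As $2(e^{2\eps}-1)^2\leq 10\eps^2\leq\eps$, the remaining configurations contribute at least $(1-\eps)Z$ to~$Z$. Each of them has more than $(1-2\eps)\rho|\Sigma|-T\geq(1-3\eps)\rho|\Sigma|$ points in~$\Sigma$. Hence $Y(\Sigma)\geq(1-3\eps)(1-\eps)\rho|\Sigma|Z$.
\end{proof}

Call $\Sigma$ \emph{admissible} if it is a (possibly empty) disjoint union of parts or if $\eps\rho|\Sigma|\geq T$. We have arrived at the following result.

\begin{theorem}[Cluster construction]\label{thm:clusters}
Assume \textup{(a)}, \textup{(b)} and \textup{(c)}. Then there is a random set $C\subseteq\Omega$, always of size at most $(1+5\eps)\rho N$, such that
\begin{equation}\label{eq:density}
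\Ex\bigl[|C\cap\Sigma|\,p(C)^2\bigr]\geq(1-4\eps)\,\rho\,|\Sigma|\;\Ex\bigl[p(C)^2\bigr]
\end{equation}
for all admissible $\Sigma$ and all $p\in\cP_t$. Assuming only \textup{(a)} and \textup{(b)}, there is a random set that satisfies~\eqref{eq:density} and $\Ex|C|\leq(1+\eps)\rho N$.
\end{theorem}
\begin{proof}
Use the capped and the free model, respectively. Neither depends on $p$ or~$\Sigma$, and~\eqref{eq:density} restates Propositions~\ref{prop:parts} and~\ref{prop:large}. Removing $\gamma$ from the configurations that contain it shows that $\Pr[\gamma\in\Gamma]\leq\nu(\gamma)$. So the bound on $\Ex|C|$ follows from~\eqref{eq:mass}.
\end{proof}

\section{The construction in the Hamming space}\label{sec:hamming}
From now on $\Omega=[q]^n$ and
\[
\rho:=\frac1{(1-5\eps)W},\qquad\text{so that}\qquad \rho\leq \frac2W\quad\text{and}\quad\rho N\geq\Lambda.
\]
It remains to cut the spheres into parts, discarding only a few words.

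\begin{lemma}\label{lem:reduction}
Let $\cH$ and $h$ satisfy \textup{(a)} and \textup{(b)}. Suppose that for every $\uu\in[q]^n$ there is a set $R(\uu)$ of at most $\eps W$ words such that all the sets $S_i(\uu)\setminus R(\uu)$ are admissible. Then $\Lbar_t\leq(1+16\eps)\Lambda$. If \textup{(c)} holds too, then $L_t\leq(1+16\eps)\Lambda$.
\end{lemma}
\begin{proof}
Let $C$ be given by Theorem~\ref{thm:clusters}, and let $\lambda\in\cI$. As $\lambda_i\leq1$, we have $\sum_i\lambda_i|S_i(\uu)\setminus R(\uu)|\geq(1-\eps)W$. So~\eqref{eq:density} gives
\[
\Ex\Bigl[\sum_i\lambda_i|C\cap S_i(\uu)|\,p^2\Bigr]\geq(1-4\eps)(1-\eps)\rho W\,\Ex[p^2]\geq\Ex[p^2]
\]
for all $p\in\cP_t$. Thus $C$ is $t$-feasible. Moreover, $(1+5\eps)\rho N=\frac{1+5\eps}{1-5\eps}\Lambda\leq(1+16\eps)\Lambda$.
\end{proof}

\subsection{Arbitrary alphabets}
We need one estimate on the sizes of spheres.

\begin{lemma}\label{lem:spheres}
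Let $s_j=\binom mj(q-1)^j$ for $j=0,\ldots,m$. For every $y>0$,
\[
\sum_{j:\,s_j<y}s_j\leq13\,y^{5/4}\qquad\text{and}\qquad\sum_{j:\,s_j\geq y}s_j^{-1}\leq13\,y^{-3/4}.
\]
\end{lemma}
\begin{proof}
From $s_j\geq2^{\min\{j,m-j\}}$ we get $\sum_js_j^{-1/4}\leq2/(1-2^{-1/4})<13$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D=\min\{\Lambda,W\}$ for (i) and $D=W$ for (ii). Put
\[
\tau=D^{1/30},\qquad\eps=t/\tau,\qquad h=\tau^{27}.
\]
Then $\tau\geq16$ and $1/\tau\leq\eps\leq1/16$, and~\eqref{eq:T} gives $T\leq4\tau\ln\tau+2t\leq\tau^2$. Condition (b) holds since $\rho h\leq2\tau^{-3}$. In (i), condition (c) holds since $Th\leq\tau^{29}\leq\eps\Lambda$. Every set of size at least $\tau^3W$ is admissible. Finally, $\eps^2/(64t^4)\geq\tau^{-4}$. So by Lemma~\ref{lem:reduction} it suffices to find parts of size at most~$h$ with
\[
\Delta:=\max_{\vv}\sum_{H\ni\vv}|H|^{-2}\leq\tau^{-4},
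\]
and sets $R(\uu)$ of size at most $W/\tau$ for which all $S_i(\uu)\setminus R(\uu)$ are admissible.

To \emph{cut} a set of size $s$ means to take it as a single part if $s\leq h$, and otherwise to partition it arbitrarily into parts with sizes between $h/3$ and~$h$. Each resulting part has $|H|^{-2}\leq s^{-2}+9h^{-2}$. We distinguish three cases, of which the first covers all of (ii).

\medskip\noindent\emph{Case 1: $D=W$.}
Let $s_j=|S_j|$, and let $R(\uu)$ be the union of the spheres $S_j(\uu)$ with $s_j<\tau^8$. Lemma~\ref{lem:spheres} gives $|R(\uu)|\leq13\tau^{10}\leq W/\tau$. The spheres with $s_j\geq\tau^3W=\tau^{33}$ are admissible. We cut every sphere with $\tau^8\leq s_j<\tau^{33}$. A word lies in $S_j(\uu)$ for exactly $s_j$ centers~$\uu$, so
\[
\Delta\leq\sum_{j:\,\tau^8\leq s_j<\tau^{33}}s_j\bigl(s_j^{-2}+9h^{-2}\bigr)\leq13\tau^{-6}+117\,\tau^{165/4-54}\leq\tau^{-4}.
\]

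In the other two cases $D=\Lambda<W$, so $q^n=\tau^{30}W>\tau^{60}$. Let $m$ be the least integer with $q^m\geq\tau^{42}$. Then $m\leq n$ and $q^{n-m}\leq\tau^{-12}W$. We write $\uu'\in[q]^m$ for the first $m$ coordinates of~$\uu$. Each part will vary only in these coordinates, so that it can be shared by many spheres.

\medskip\noindent\emph{Case 2: $D=\Lambda<W$ and $q\leq\tau^6$.}
Here $q^m\leq\tau^{48}$. Let $s_j$ be the sphere sizes in $[q]^m$, and put
\[
R(\uu)=\{\vv\in[q]^n\mid s_{d(\uu',\vv')}<\tau^8\}.
\]
Then $|R(\uu)|\leq13\tau^{10}q^{n-m}\leq W/\tau$. We cut all the sets $S_j(\uu')\times\{\ww\}$ with $\uu'\in[q]^m$, $\ww\in[q]^{n-m}$ and $s_j\geq\tau^8$. Each $S_i(\uu)\setminus R(\uu)$ is a disjoint union of such sets. For given~$j$, a word lies in at most $s_j$ of them. Hence
\[
\Delta\leq\sum_{j:\,s_j\geq\tau^8}s_j\bigl(s_j^{-2}+9h^{-2}\bigr)\leq13\tau^{-6}+9q^mh^{-2}\leq22\tau^{-6}\leq\tau^{-4}.
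\]

\medskip\noindent\emph{Case 3: $D=\Lambda<W$ and $q>\tau^6$.}
Here $m\leq7$. Put $R(\uu)=\{\vv\mid\vv'=\uu'\}$, which has size $q^{n-m}\leq W/\tau$. Partition the alphabet into blocks with sizes between $\tau^6/3$ and~$\tau^6$. For $\vv\notin R(\uu)$, let $k\leq m$ be the first coordinate with $\vv_k\neq\uu_k$. Form a part by letting the $k$-th symbol of~$\vv$ run through its block, omitting $\uu_k$ if it lies in that block.

For fixed $\uu$, these parts partition the complement of $R(\uu)$, and each lies in one sphere around~$\uu$. Their sizes are between $\tau^6/4$ and~$\tau^6$. A part through a given word is determined by~$k$ and by the omitted symbol, if any. So a word lies in at most $7\tau^6$ distinct parts, and $\Delta\leq112\tau^{-6}\leq\tau^{-4}$.
\end{proof}

\subsection{Fixed alphabets}
When a factor polynomial in~$n$ is harmless, a different choice of parts gives a better exponent.

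\begin{proposition}[A larger range of levels]\label{prop:fixedq}
For every $q$ and $0<\eps\leq1/16$ there is a constant $c>0$ such that $L_t\leq(1+16\eps)\Lambda$ whenever $1\leq t\leq c\min\{\Lambda,W\}^{1/5}/n$.
\end{proposition}
\begin{proof}
Let $h=64q(n+1)^3t^4/\eps^2$, and let $R(\uu)$ be the union of the spheres around $\uu$ of size at most~$h$. Split every larger sphere according to its last coordinate. Split each resulting set of size greater than~$h$ according to the preceding coordinate, and continue until all sets have size at most~$h$. These sets are the parts.

Every set in this process is the product of a sphere of some radius~$j$ in some $[q]^m$ with a single word, and has size $s=\binom mj(q-1)^j$. One split divides the size by at most~$nq$, so all parts have $s>h/(nq)$. For given $(m,j)$, a word lies in at most~$s$ such sets. Thus the sum in (a) is at most $(n+1)^2nq/h$, and (a) holds.

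With implied constants depending only on $q$ and~$\eps$, we have $T=O(tn)$, since $t\leq q^n$ for $c\leq1$. So both $(n+1)h$ and $Th$ are $O((tn)^5)=O(c^5\min\{\Lambda,W\})$. For small $c$ we get $|R(\uu)|\leq(n+1)h\leq\eps W$ and $Th\leq\eps\Lambda$. These inequalities imply (b) and (c), and Lemma~\ref{lem:reduction} applies.
\end{proof}

\subsection{Small codes}
Theorem~\ref{thm:main}(i) requires $\Lambda$ to be large. Without this assumption, the lifted bound still grows at most linearly with the level.

\begin{proposition}[Linear growth]\label{prop:linear}
For all $q,n,r,\cI$ and $t\geq1$ we have $L_t\leq11\,t\Lambda$.
\end{proposition}
\begin{proof}
If $W<5t$, take $C=[q]^n$, which has size $W\Lambda$. Otherwise let $b=\lfloor W/(5t)\rfloor\geq W/(10t)$, and partition $[q]^n$ into $\lceil q^n/b\rceil\leq11t\Lambda$ nonempty classes of size at most~$b$. Let $C$ consist of one uniformly random word $\cc_i$ from each class, chosen independently. Fix $\lambda\in\cI$ and~$\uu$, and put $a_i=\lambda_{d(\uu,\cc_i)}\in[0,1]$. Then $\sum_i\Ex[a_i]\geq W/b\geq5t$.

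Let $p\in\cP_t$ with $\Ex[p^2]=1$, and let $p_i$ be the average of $p$ over~$\cc_i$. Since $p$ is a sum of functions of at most $t$ of the~$\cc_i$, the Efron--Stein decomposition~\cite[Section~8.3]{ODonnell} gives $\sum_i\Ex[(p-p_i)^2]\leq t$. As $a_i$ and $p_i$ are independent,
\[
\sum_i\Ex[a_ip_i^2]=\sum_i\Ex[a_i]\bigl(1-\Ex[(p-p_i)^2]\bigr)\geq4t.
\]
The triangle inequality now yields $(\sum_i\Ex[a_ip^2])^{1/2}\geq2\sqrt t-\sqrt t\geq1$, which is~\eqref{eq:feasible}.
\end{proof}

\section{Consequences for the lower bounds}\label{sec:consequences}

\subsection{Covering codes}
In this subsection $\cI$ consists of the sphere covering inequalities, so $W=|B_r|$ and $\Lambda=q^n/|B_r|$.

\begin{corollary}[Asymptotic value]\label{cor:value}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item Along any sequence of parameters $(q,n,r)$ with $r\geq1$ and $\Lambda\to\infty$, the lifted bound of every fixed level is $(1+o(1))\Lambda$, and the bound of Gijswijt and Polak is at most $(1+o(1))\Lambda$.
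\item Fix $q$ and $0<\alpha<1-1/q$, and let $\eta\in(0,1)$ be the $q$-ary entropy of~$\alpha$. Let $r=\lfloor\alpha n\rfloor$ and $0<\kappa<\frac15\min\{\eta,1-\eta\}$. Then the lifted bound of level $\lfloor q^{\kappa n}\rfloor$ is $(1+o(1))\Lambda$ as $n\to\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (i) we have $q^n\to\infty$, so $W\geq1+n(q-1)\to\infty$, and Theorem~\ref{thm:main}(i) applies. In (ii) we have $W=q^{(\eta+o(1))n}$ and $\Lambda=q^{(1-\eta+o(1))n}$, so Proposition~\ref{prop:fixedq} applies for every fixed~$\eps$. Conclude with Proposition~\ref{prop:comparison}.
\end{proof}

Adding Van Wee's inequalities changes $W$ by a factor of at most~$2$. The corollary therefore also holds for the binary program computed in~\cite{GP}, with $\Lambda$ the corresponding counting bound.

Comparison with classical lower bounds shows that the hierarchy can stay far from $K_q(n,r)$.

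\begin{corollary}[Integrality gaps]\label{cor:gaps}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item The least level at which the lifted bound reaches $0.95\,K_2(n,\lfloor2n/5\rfloor)$ is $2^{\Theta(n)}$.
\item For fixed $n\geq4$ and $q\to\infty$, the lifted bound of level $o(q^{1/15})$ is at most $(2/n+o(1))K_q(n,n-2)$.
\item There is a constant $c>0$ such that, for $r=\lfloor n/2-c\sqrt n\rfloor$ and large~$n$, we have $K_2(n,r)>n$, whereas the ordinary bound of level $\lfloor 2^{n/31}\rfloor$ is $O(1)$ and the lifted bound of any level $t\geq1$ is $O(t)$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) For $r=\lfloor2n/5\rfloor$ we have $|B_{r-1}|\sim2|S_r|$ and $|S_r|+|S_{r+1}|\sim\frac52|S_r|$. So~\eqref{eq:vanwee} gives $K_2(n,r)\geq(\frac{18}{17}-o(1))\Lambda$. Since $0.95\cdot\frac{18}{17}>1$, Corollary~\ref{cor:value}(ii) shows that level $2^{\Omega(n)}$ is needed. Level $2^n$ suffices.

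(ii) Rodemich~\cite{Rodemich} proved that $K_q(n,n-2)\geq q^2/(n-1)$. Here $W\sim\binom n2q^{n-2}$ and $\Lambda\sim q^2/\binom n2$, so Theorem~\ref{thm:main}(i) applies with $D=\Theta(q^2)$.

(iii) By Spencer's theorem~\cite{Spencer}, there is an absolute constant $c$ such that for any $n$ vectors in $\{\pm1\}^n$ some sign vector has inner product at most $c\sqrt n$ with each of them. That vector is at distance at least $n/2-c\sqrt n/2>r$ from all of them, so $K_2(n,r)>n$. By the central limit theorem, $\Lambda=O(1)$ and $W=\Theta(2^n)$. Now use Theorem~\ref{thm:main}(ii) and Proposition~\ref{prop:linear}.
\end{proof}

The decay of the gain with $D$ is already visible in computed values, although these are far below the range of Theorem~\ref{thm:main}. Table~\ref{table:values} lists some of them as an illustration.

\begin{table}[H]\small
\centering
\begin{tabular}{rrr|rrrr}
\hline
$q$ & $n$ & $r$ & $D$ & sphere covering bound & SDP bound & ratio\\\hline
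3 & 14 & 7 & 6.69 & 6.69 & 9.95 & 1.487\\
3 & 14 & 5 & 57.36 & 57.36 & 68.58 & 1.196\\
3 & 14 & 3 & 1447.19 & 1447.19 & 1500.54 & 1.037\\
5 & 13 & 4 & 6023.85 & 6023.85 & 6165.15 & 1.023\\
5 & 13 & 3 & 19605.00 & 62264.89 & 62819.97 & 1.009\\\hline
\end{tabular}
\caption{SDP bounds from~\cite{GP}, compared with the sphere covering bound.}\label{table:values}
\end{table}

\subsection{Graphs and spheres}
Theorem~\ref{thm:clusters} does not use the Hamming metric, so it applies to other covering problems.

\begin{corollary}[Regular graphs]
Consider a graph on $N$ vertices in which every closed neighborhood has size~$V$. For $1\leq t\leq V^{1/11}/16$, the ordinary bound of level~$t$ on its domination number is at most $(1+16\,t\,V^{-1/11})N/V$.
\end{corollary}
\begin{proof}
Put $\tau=V^{1/11}$, $\eps=t/\tau$, $h=\tau^8$ and $\rho=1/((1-4\eps)V)$. Partition every closed neighborhood into parts with sizes between $h/3$ and~$h$. The sum in (a) is at most $9Vh^{-2}\leq\tau^{-4}\leq\eps^2/(64t^4)$, and $\rho h\leq\eps$. By Theorem~\ref{thm:clusters}, the vector $y_I=\Pr[I\subseteq C]$ is a solution of level~$t$ with value at most $(1+\eps)\rho N\leq(1+16\eps)N/V$.
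\end{proof}

Finally, consider coverings of a unit sphere of dimension at least one by caps of radius~$r>0$, and let $\omega_r$ be the normalized measure of such a cap. Step~$t$ of the hierarchy in~\cite{RRV} is the analogue of the ordinary bound of level $t-1$. The vector $y$ is replaced by a measure on sets of at most $2t$ points, which must be the centers of a packing of balls of a prescribed small radius~$\sigma$. The steps are nondecreasing, and the first equals the volume bound $1/\omega_r$. It is reported in~\cite{RRV} that numerical values are sensitive to the packing radius. The following result identifies their limit.

\begin{corollary}[Spherical coverings]
For fixed $r$ and $t$, step $t$ of the hierarchy in~\cite{RRV} tends to $1/\omega_r$ as $\sigma\to0$.
\end{corollary}
\begin{proof}
Fix $0<\delta<r$ and $0<\eps\leq1/16$. For large $m$, partition the sphere into $m$ cells of equal measure and diameter at most~$\delta$. A cap of radius~$r$ contains every cell that meets the concentric cap of radius $r-\delta$, and hence at least $\omega_{r-\delta}m$ cells. Choose $h=\lceil8t^2/\eps\rceil$ points in each cell, and take these $m$ disjoint sets as the parts. Then (a) holds. With $\rho=1/((1-4\eps)\omega_{r-\delta}mh)$, so does (b) if $m$ is large.

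Theorem~\ref{thm:clusters} gives a random set $C$ with $\Ex[(|C\cap B|-1)p^2]\geq0$ for all caps $B$ of radius~$r$ and all $p\in\cP_t$. For small $\sigma$, the chosen points are the centers of a packing. The measure with mass $\Pr[I\subseteq C]$ at each set $I$ of at most $2t$ of these points is then feasible. Its value is $\Ex|C|\leq(1+\eps)/((1-4\eps)\omega_{r-\delta})$. Now let $\eps$ and $\delta$ tend to zero.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AAT} M.~Alekhnovich, S.~Arora and I.~Tourlakis, Towards strong nonapproximability results in the Lov\'asz--Schrijver hierarchy, \emph{Proc.\ 37th ACM Symposium on Theory of Computing}, 2005.
\bibitem{CFG} E.~Chlamt\'a\v{c}, Z.~Friggstad and K.~Georgiou, Understanding set cover: sub-exponential time approximations and lift-and-project methods, arXiv:1204.5489.
\bibitem{CHLL} G.~Cohen, I.~Honkala, S.~Litsyn and A.~Lobstein, \emph{Covering Codes}, North-Holland, 1997.
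\bibitem{FV} S.~Friedli and Y.~Velenik, \emph{Statistical Mechanics of Lattice Systems}, Cambridge University Press, 2017.
\bibitem{Gijswijt} D.~Gijswijt, \emph{Matrix Algebras and Semidefinite Programming Techniques for Codes}, PhD thesis, University of Amsterdam, 2005.
\bibitem{GP} D.~Gijswijt and S.~Polak, Semidefinite lower bounds for covering codes, arXiv:2504.01932.
\bibitem{KLM} A.~Kurpisz, S.~Lepp\"anen and M.~Mastrolilli, Sum-of-squares hierarchy lower bounds for symmetric formulations, arXiv:1407.1746.
\bibitem{Lasserre} J.~B.~Lasserre, An explicit equivalent positive semidefinite program for nonlinear 0-1 programs, \emph{SIAM J.\ Optim.} 12 (2002), 756--769.
\bibitem{Laurent} M.~Laurent, A comparison of the Sherali--Adams, Lov\'asz--Schrijver, and Lasserre relaxations for 0-1 programming, \emph{Math.\ Oper.\ Res.} 28 (2003), 470--496.
\bibitem{Marosi} M.~Marosi, New upper and lower bounds on covering codes $K_q(n,R)$ for alphabets of size $5\leq q\leq21$, arXiv:2608.19872.
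\bibitem{MRRW} R.~J.~McEliece, E.~R.~Rodemich, H.~Rumsey and L.~R.~Welch, New upper bounds on the rate of a code via the Delsarte--MacWilliams inequalities, \emph{IEEE Trans.\ Inform.\ Theory} 23 (1977), 157--166.
\bibitem{ODonnell} R.~O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.
\bibitem{RRV} C.~Riener, J.~Rolfes and F.~Vallentin, A semidefinite programming hierarchy for covering problems in discrete geometry, arXiv:2312.11267.
\bibitem{Rodemich} E.~R.~Rodemich, Coverings by rook domains, \emph{J.\ Combin.\ Theory} 9 (1970), 117--128.
\bibitem{Spalek} R.~\v{S}palek, A dual polynomial for OR, arXiv:0803.4516.
\bibitem{Spencer} J.~Spencer, Six standard deviations suffice, \emph{Trans.\ Amer.\ Math.\ Soc.} 289 (1985), 679--706.
\bibitem{VanWee} G.~J.~M.~van Wee, Improved sphere bounds on the covering radius of codes, \emph{IEEE Trans.\ Inform.\ Theory} 34 (1988), 237--245.
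\end{thebibliography}

\end{document}
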